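\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
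\newcommand{\sdiv}{\operatorname{div}_\Gamma}

\title{A stability barrier for marching-on-in-time discretizations\\ of retarded potential integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which temporal basis functions make the marching-on-in-time method stable for the retarded single layer equation. Among all consistent schemes generated by one compactly supported function, only the lowest-order spline scheme is free of exponentially growing solutions on every scatterer. Any other scheme is unstable on the unit sphere, even with exact integration, at a rate that does not vanish with the time step. At the edges of polyhedra, linear and Lagrange interpolation produce growth at a rate proportional to the inverse of the time step. Following an idea of M.~Ferrari, S.~Fraschini, G.~Loli and I.~Perugia (2024), we obtain these results by locating the zeros of the symbol of a family of Toeplitz matrices.
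\end{abstract}

\section{Introduction}
Transient scattering of acoustic waves by a compact Lipschitz surface~$\Gamma\subset\R^3$ leads to the integral equation
\begin{equation}\label{eq:1}
 \partial_t^m V\varphi=f\quad\text{on }\Gamma\times(0,\infty),\qquad
 (V\varphi)(\bx,t):=\int_\Gamma\frac{\varphi(\by,t-|\bx-\by|)}{4\pi|\bx-\by|}\dd S_{\by},
\end{equation}
where the datum~$f$ and the unknown~$\varphi$ vanish for~$t\le0$. The integer~$m\ge0$ allows for differentiation in time before discretization. With~$m=1$ or~$m=2$, the same operator is the vector potential part of the electric field integral equation (EFIE).

The marching-on-in-time (MOT) method expands~$\varphi$ in the translates of one temporal basis function and imposes~\eqref{eq:1} at equispaced times. It is widely used, and it is known to suffer from exponentially growing errors, which Rynne and Smith~\cite{RS} attributed to interior resonances displaced by the discretization. Many basis functions have been tried, including hat functions~\cite{RW}, Lagrange interpolants~\cite{MMR,SLYM}, and splines of prescribed order and smoothness~\cite{Wout13}. Exact evaluation of the fields was found to improve stability considerably~\cite{SLYM}. For a given mesh, stability can be tested by an eigenvalue computation~\cite{WBC}.

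Rigorous results are scarce. Davies and Duncan~\cite{DD04} analyzed stability and convergence of collocation schemes on an infinite plane. On general surfaces, the available tool is the energy identity behind space--time Galerkin methods~\cite{BHD,Aimi,JR}, and recent solvers are still built on these methods for the sake of stability~\cite{GZ,Schneider}. The closest earlier work is~\cite{Wout16}. There, MOT with quadratic B-splines for the differentiated EFIE is identified with a lowest-order variational scheme, and it is observed numerically to be more stable than quadratic Lagrange interpolation. To our knowledge, it has remained open whether any other basis function, in particular one of higher order, gives a method that is stable on all scatterers.

In this paper, we prove that the answer is negative. A consistent MOT scheme for~\eqref{eq:1} is stable on all scatterers only if the~$m$th derivative of its basis function is constant on each time step. Up to a change of unknowns, this is the scheme generated by the B-spline of degree~$m$. Every other scheme has solutions growing like~$e^{\sigma t}$ on the unit sphere, for all small time steps~$\tau$ and all sufficiently rich spatial spaces, with~$\sigma>0$ independent of~$\tau$. On a spherical shell, the same happens along a sequence of time steps for \emph{every} spatial mesh, so that no CFL condition can restore stability. This is a counterpart for MOT of Dahlquist's order barrier~\cite{Dahlquist}. On polyhedra, we find a stronger instability, located at the edges, with growth~$e^{\delta t/\tau}$.

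Our starting point is the strategy used in~\cite{FFLP} for spline discretizations of the wave equation in a volume (see also~\cite{AB,BBFGS}). One diagonalizes in space, writes the symbol of the Toeplitz matrices in time as a sum over aliased frequencies by Poisson summation, and locates its zeros. In~\cite{FFLP}, this is done for a given spline scheme. Here the scheme is unknown, and the location of the zeros is used to determine it. On the sphere, each aliased frequency acquires its own phase, and these phases can be aligned by choosing the degree of a spherical harmonic. Stability then forces equality in the triangle inequality for the Poisson sum, and only one scheme achieves this.

Section~\ref{sec:2} describes the schemes and their symbols. The barrier is proved in Section~\ref{sec:3}. Section~\ref{sec:4} deals with polyhedra, and Section~\ref{sec:5} with the EFIE. An elementary inequality is deferred to Appendix~\ref{app:A}.

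\section{Marching-on-in-time formulation and temporal basis functions}\label{sec:2}
Let~$X\subset L^2(\Gamma)$ be a finite-dimensional space with a real basis~$\{\psi_a\}$, let~$\tau>0$, and let~$T$ be a real function with compact support in~$[-1,\infty)$. We insert
\[
 \varphi(\bx,t)=\sum_{k\ge1}\varphi^k(\bx)\,T(t/\tau-k),\qquad\varphi^k\in X,
\]
into~\eqref{eq:1}, evaluate at~$t=n\tau$, and test with the functions in~$X$. The coefficient vectors~$\bphi^k$ then satisfy
\begin{equation}\label{eq:2}
 \sum_{k=1}^n\bZ_{n-k}\bphi^k=\boldsymbol{f}^n,\qquad
 \bZ_n[a,b]:=\int_\Gamma\int_\Gamma\frac{w(n-|\bx-\by|/\tau)}{4\pi|\bx-\by|}\,\psi_a(\bx)\psi_b(\by)\dd S_{\by}\dd S_{\bx},
\end{equation}
where~$w:=T^{(m)}$, with derivatives taken piecewise, and~$\boldsymbol f^n[a]:=\tau^m(f(\cdot,n\tau),\psi_a)_{L^2(\Gamma)}$. All integrals are evaluated exactly. The scheme depends on~$T$ only through~$w$.

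\begin{definition}\label{def:adm}
A function~$w:\R\to\R$ with compact support in~$[-1,\infty)$ is an \emph{admissible weight} if it is piecewise~$C^2$, with finitely many pieces, each of class~$C^2$ up to its endpoints, and if
\begin{equation}\label{eq:3}
 \sum_{k\in\Z}P(k)\,w(t-k)=P^{(m)}(t)\qquad\text{for a.e.~$t$ and all polynomials~$P$ of degree at most~$m$.}
\end{equation}
It is a \emph{step weight} if, in addition, it is a.e.\ constant on each interval~$(n-1,n)$,~$n\in\Z$.
\end{definition}

Condition~\eqref{eq:3} is the lowest level of consistency. For~$p\ge m$, it holds if~$T$ is the B-spline of degree~$p$ with knots~$-1,\dots,p$. It also holds for Lagrange interpolation of degree~$p\ge m$, which uses the nodes~$n,n-1,\dots,n-p$ on~$(n-1,n]$. From now on,~$w$ is admissible.

\subsection{Matricial formulation and associated symbol}
The first~$N$ equations in~\eqref{eq:2} form a block lower triangular Toeplitz system, whose matrix we denote by~$\mathbf A_N$. Its symbol is the matrix polynomial~$\bZ(\zeta):=\sum_{n\ge0}\bZ_n\zeta^n$. This is the Galerkin matrix of the integral operator~$\mathcal Z(\zeta)$ with kernel
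\begin{equation}\label{eq:4}
 \frac{K(\zeta,|\bx-\by|/\tau)}{4\pi|\bx-\by|},\qquad K(\zeta,R):=\sum_{n\in\Z}\zeta^nw(n-R).
\end{equation}
For a.e.~$R>0$,~$K(\cdot,R)$ is a polynomial. We write~$\D:=\{|\zeta|<1\}$ and define
\begin{equation}\label{eq:5}
 G(\zeta,R):=\frac1{1-\zeta}\int_R^{R+1}K(\zeta,R')\dd R',\qquad g(\zeta,R):=\frac{G(\zeta,R)}{G(\zeta,0)}.
\end{equation}
Replacing~$R$ by~$R+1$ multiplies each of~$K$,~$G$ and~$g$ by~$\zeta$. Hence~$\partial_RG=-K$, and~$G(\zeta,R)=\int_R^\infty K(\zeta,R')\dd R'$ for~$\zeta\in\D$ and~$R\ge0$.

\begin{lemma}\label{lem:symbol}
The following properties hold.
\begin{enumerate}
\item As~$\zeta\to1$, we have~$K(\zeta,R)=(1-\zeta)^m(1+O(|1-\zeta|))$, uniformly for a.e.~$R$ in a bounded set. In particular, neither~$G(\cdot,0)$ nor~$K(\cdot,0^+)$ vanishes identically.
\item For~$\vartheta\in\C\setminus2\pi\Z$ and~$\vartheta_j:=\vartheta+2\pi j$,
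\begin{equation}\label{eq:6}
 G(e^{\mi\vartheta},R)=\sum_{j\in\Z}c_j(\vartheta)e^{\mi\vartheta_jR},\qquad
 c_j(\vartheta):=\frac{\mi}{\vartheta_j}\int_\R w(t)e^{\mi\vartheta_jt}\dd t .
\end{equation}
Here~$c_j(\vartheta)=O(j^{-2})$ locally uniformly in~$\vartheta$, and the series differentiated in~$R$ converges to~$-K$ in~$L^2_{\mathrm{loc}}(\R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have~$K(e^{-z},R)=\sum_ke^{zk}w(-R-k)$. Expanding the exponential in this finite sum and using~\eqref{eq:3} gives~$z^m+O(z^{m+1})$, which is the first property. The function~$e^{-\mi\vartheta R}K(e^{\mi\vartheta},R)$ has period one, and its~$j$th Fourier coefficient is
\[
 \sum_n\int_0^1w(n-R)e^{\mi\vartheta_j(n-R)}\dd R=\int_\R w(t)e^{\mi\vartheta_jt}\dd t.
\]
This is~$O(|j|^{-1})$, since~$w$ has bounded variation. Inserting the Fourier series into~\eqref{eq:5} gives~\eqref{eq:6}.
\end{proof}

A common dilation of~$\Gamma$,~$X$ and~$\tau$ multiplies~$\bZ(\zeta)$ by a positive constant, so we may take~$\tau=1$ when convenient. In that case, for~$\zeta\in\D$, Plancherel's formula in~$\R^3$ reads
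\begin{equation}\label{eq:7}
 (\mathcal Z(\zeta)\varphi,\varphi)_{L^2(\Gamma)}=\frac1{(2\pi)^3}\int_{\R^3}r(\zeta,|\xi|)\,|\widehat{\varphi\dd S}(\xi)|^2\dd\xi,\qquad
 r(\zeta,\omega):=\frac1\omega\int_0^\infty K(\zeta,R)\sin\omega R\dd R .
\end{equation}

\section{Conditioning of the marching matrices}\label{sec:3}
We use the notion of stability of~\cite{AB,FFLP}.

\begin{definition}
For fixed~$\Gamma$,~$X$ and~$\tau$, the family~$\{\mathbf A_N\}_N$ is \emph{weakly well-conditioned} if its members are invertible, with condition numbers bounded by a polynomial in~$N$. A \emph{root} is a number~$\zeta$ with~$\det\bZ(\zeta)=0$. The \emph{growth rate}~$\sigma(\Gamma,X,\tau)\in[0,\infty]$ is the supremum of~$\tau^{-1}\log(1/|\zeta|)$ over the roots in~$\D$, and is zero if there are none.
\end{definition}

If~$\bZ_0$ is invertible, the blocks of~$\mathbf A_N^{-1}$ are the Taylor coefficients of the rational function~$\bZ(\zeta)^{-1}$. Therefore, the family is weakly well-conditioned if and only if there is no root in~$\D$.

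\begin{remark}\label{rem:growth}
Let~$\bZ(\zeta)\mathbf v=0$ with~$0<|\zeta|<1$ and~$|\mathbf v|=1$, in an orthonormal basis of~$X$. Then~$\bphi^n=\zeta^{-n}\mathbf v$ solves~\eqref{eq:2} with~$\boldsymbol f^n=-\sum_{k\ge0}\zeta^k\bZ_{n+k}\mathbf v$. These data vanish for large~$n$. They are bounded independently of~$X$ and~$\tau$, because they are generated by kernels bounded by~$C/|\bx-\by|$.
\end{remark}

\subsection{Conditioning for step weights}
For a step weight,~$K(\zeta,R)=q^w(\zeta)\zeta^{\lfloor R\rfloor}$ with a polynomial~$q^w$. The B-spline of degree~$m$ gives~$q^w(\zeta)=(1-\zeta)^m$. The next proposition is not new: it is the energy identity for the lowest-order Galerkin scheme~\cite{Aimi,JR,Wout16}, expressed through the symbol.

\begin{proposition}\label{prop:step}
For a step weight and for all~$\Gamma$,~$X\ne\{0\}$ and~$\tau$, the roots in~$\D$ are the zeros of~$q^w$ in~$\D$.
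\end{proposition}
\begin{proof}
It suffices to consider~$q^w=1$ and~$\tau=1$. Summing a geometric series in~\eqref{eq:7}, we find
\[
 (1-\zeta)\,r(\zeta,\omega)=\frac{1-\cos\omega}{\omega^2}\,\frac{1-\zeta^2}{1-2\zeta\cos\omega+\zeta^2}
 =\frac{1-\cos\omega}{2\omega^2}\sum_\pm\frac{1+\zeta e^{\pm\mi\omega}}{1-\zeta e^{\pm\mi\omega}}.
\]
For~$\zeta\in\D$, the real part is positive for a.e.~$\omega$. Thus~$(1-\zeta)\bZ(\zeta)$ has a positive definite Hermitian part.
\end{proof}

Step weights can be recognized from the values of~$g$ on the unit circle.

\begin{lemma}\label{lem:rigid}
Suppose that~$G(\cdot,0)$ has no zeros in~$\D$ and that, for all~$\theta\in(0,2\pi)$ with~$G(e^{\mi\theta},0)\ne0$,
\begin{equation}\label{eq:8}
 |g(e^{\mi\theta},\rho)|\le1\quad\text{and}\quad g(e^{\mi\theta},-\rho)=\overline{g(e^{\mi\theta},\rho)}\qquad\text{for all }\rho\in[0,1].
\end{equation}
Then~$w$ is a step weight.
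\end{lemma}
\begin{proof}
For~$\rho\in[0,1]$, the function~$g(\cdot,\rho)$ is rational with real coefficients. It has no poles in~$\D$ by assumption, and none on the unit circle by the first condition in~\eqref{eq:8}. The second condition gives
\[
 g(\zeta,1-\rho)=\zeta\,g(1/\zeta,\rho)
\]
on the circle, and hence for all~$\zeta$. The left-hand side has no poles in~$|\zeta|\le1$. The right-hand side has none in~$|\zeta|\ge1$, and is~$O(|\zeta|)$ at infinity. So~$g(\cdot,\rho)$ is a polynomial of degree at most one for every~$\rho\in[0,1]$. On the other hand, by~\eqref{eq:5},
\[
 g(\zeta,\rho)=1-(1-\zeta)\,\frac{\int_0^\rho K(\zeta,R)\dd R}{\int_0^1K(\zeta,R)\dd R},
\]
and the quotient tends to~$\rho$ as~$\zeta\to1$, by Lemma~\ref{lem:symbol}. The quotient must then equal~$\rho$ for all~$\zeta$. Consequently,~$K(\zeta,\cdot)$ is constant on~$(0,1)$, and so is each of its coefficients~$w(n-\cdot)$.
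\end{proof}

\subsection{Conditioning on the sphere}
Let~$\Gamma=\mathbb S^2$. By the Funk--Hecke formula, every spherical harmonic of degree~$\ell$ is an eigenfunction of~$\mathcal Z(\zeta)$, with eigenvalue
\begin{equation}\label{eq:9}
 z_\ell(\zeta)=\frac12\int_0^2K(\zeta,R/\tau)\,L_\ell(1-R^2/2)\dd R,
\end{equation}
where~$L_\ell$ is the Legendre polynomial. If~$X$ contains such a harmonic, every zero of~$z_\ell$ is a root. The relevant degrees turn out to be of order~$\tau^{-1/2}$.

\begin{lemma}\label{lem:fresnel}
Fix~$\theta\in(0,2\pi)$ and~$\Lambda>0$, and put~$\theta_j:=\theta+2\pi j$ and~$\lambda:=\ell(\ell+1)\tau$. As~$\tau\to0$,
\begin{equation}\label{eq:10}
 \frac2\tau\,z_\ell(e^{\mi\theta-s\tau})=\sum_{j\in\Z}c_j(\theta)-(-1)^\ell e^{-2s}\sum_{j\in\Z}c_j(\theta)\,e^{2\mi\theta_j/\tau}e^{\mi\lambda/\theta_j}+o(1),
\end{equation}
uniformly for~$\lambda\le\Lambda$ and for~$s$ in a compact subset of~$\C$.
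\end{lemma}
\begin{proof}
The operator with kernel~$e^{\mi kR}/(4\pi R)$ on~$\mathbb S^2$ has the eigenvalues~$\mi k\,j_\ell(k)h^{(1)}_\ell(k)$. With the closed form of the spherical Bessel functions~\cite[Sections 10.49 and 10.60]{NIST}, this becomes, for~$k\in\C\setminus\{0\}$,
\begin{equation}\label{eq:11}
 \int_0^2e^{\mi kR}L_\ell(1-R^2/2)\dd R=\frac{\mi}k\,\beta_\ell(\mi/k)\Bigl(\beta_\ell(-\mi/k)-(-1)^\ell e^{2\mi k}\beta_\ell(\mi/k)\Bigr),
\end{equation}
where~$\beta_\ell(x):=\sum_{n=0}^\ell\frac{(\ell+n)!}{(\ell-n)!\,n!}(x/2)^n$. This formula is also used for retarded potentials in~\cite{SV}. We write
\[
 \beta_\ell(\tau x)=\sum_{n\ge0}\frac{(x/2)^n}{n!}\prod_{i=0}^{n-1}\bigl(\lambda-i(i+1)\tau\bigr).
\]
Each product lies in~$[0,\lambda^n]$ and, for fixed~$n$, equals~$\lambda^n+O(\tau)$. Therefore,~$\beta_\ell(\tau x)-e^{\lambda x/2}\to0$, uniformly for~$\lambda\le\Lambda$ and bounded~$x$.

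Now let~$\vartheta:=\theta+\mi s\tau$. We insert the series for~$K$ from Lemma~\ref{lem:symbol} into~\eqref{eq:9}, and apply~\eqref{eq:11} with~$k=\vartheta_j/\tau$:
\[
 \frac2\tau z_\ell(e^{\mi\vartheta})=\sum_jc_j(\vartheta)\,\beta_\ell(\mi\tau/\vartheta_j)\Bigl(\beta_\ell(-\mi\tau/\vartheta_j)-(-1)^\ell e^{-2s}e^{2\mi\theta_j/\tau}\beta_\ell(\mi\tau/\vartheta_j)\Bigr).
\]
The numbers~$1/\vartheta_j$ are uniformly bounded and~$c_j(\vartheta)=O(j^{-2})$, so~\eqref{eq:10} follows.
\end{proof}

We also need Kronecker's theorem: if~$\omega_1,\dots,\omega_n\in\R$ are linearly independent over~$\Q$, then~$\{t(\omega_1,\dots,\omega_n):t\ge t_0\}$ is dense in~$(\R/2\pi\Z)^n$ for every~$t_0$.

\begin{proposition}\label{prop:sphere}
If~$w$ is not a step weight, there exist~$\sigma_0,\tau_0,\Lambda>0$ such that the following holds for every~$\tau\le\tau_0$.
\begin{itemize}
\item[i)] For some~$\ell$ with~$1\le\ell\le\sqrt{\Lambda/\tau}$, the polynomial~$z_\ell$ has a zero in~$|\zeta|<e^{-\sigma_0\tau}$.
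\item[ii)] Let the spaces~$X_k$ contain the constants, and let~$\operatorname{dist}(\varphi,X_k)\to0$ for all~$\varphi\in L^2(\mathbb S^2)$. Then~$\sigma(\mathbb S^2,X_k,\tau)\ge\sigma_0$ for all sufficiently large~$k$.
\end{itemize}
\end{proposition}
\begin{proof}
The proof has four steps.

\textbf{Step 1:} Suppose that~$G(\cdot,0)$ has a zero in~$\D$. For fixed~$\ell$, dominated convergence gives
\[
 \frac2\tau z_\ell(\zeta)=\int_0^{2/\tau}K(\zeta,R)L_\ell(1-\tau^2R^2/2)\dd R\longrightarrow G(\zeta,0),
\]
locally uniformly in~$\D$. By Hurwitz's theorem,~$z_\ell$ has a zero in a fixed compact subset of~$\D$ for small~$\tau$. Taking~$\ell=1$ proves~\emph{i)}, and taking~$\ell=0$ proves~\emph{ii)}. In the remaining steps,~$G(\cdot,0)$ has no zeros in~$\D$.

\textbf{Step 2:} We claim that, for some~$\theta\in(0,2\pi)$,
\begin{equation}\label{eq:12}
 0<\Bigl|\sum_jc_j(\theta)\Bigr|<\sum_j|c_j(\theta)| .
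\end{equation}
Otherwise, whenever~$G(e^{\mi\theta},0)=\sum_jc_j(\theta)$ is nonzero, the numbers~$p_j:=c_j(\theta)/G(e^{\mi\theta},0)$ are nonnegative and have sum one. Then~$g(e^{\mi\theta},\rho)=\sum_jp_je^{\mi\theta_j\rho}$ satisfies~\eqref{eq:8}, and~$w$ is a step weight by Lemma~\ref{lem:rigid}, a contradiction.

Since~\eqref{eq:12} is an open condition, we may assume that~$K(e^{\mi\theta},0^+)\ne0$ and that~$\theta/(2\pi)$ is transcendental. The numbers~$1/\theta_j$ are then linearly independent over~$\Q$. Indeed, a nonzero rational function~$\sum_jn_j/(x+j)$ with integer coefficients has no transcendental zero.

\textbf{Step 3:} We write the right-hand side of~\eqref{eq:10} as~$A-e^{-2s}B_{\ell,\tau}+o(1)$, and we choose~$\sigma_0\in(0,1)$ with~$e^{4\sigma_0}|A|<\sum_j|c_j(\theta)|$. Next, we choose~$J\in\mathbb N$ and~$\eps\in(0,1)$ such that
\[
 \cos\eps\sum_{|j|\le J}|c_j(\theta)|-\sum_{|j|>J}|c_j(\theta)|\ge e^{4\sigma_0}|A| .
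\]
By Kronecker's theorem and compactness, there is~$\Lambda$ such that the points~$(\lambda/\theta_j)_{|j|\le J}$,~$0\le\lambda\le\Lambda$, are~$\eps/2$-dense in the torus, in the maximum norm. In~$[0,\Lambda]$, the gaps between the numbers~$\ell(\ell+1)\tau$ are~$O(\sqrt\tau)$. Hence, for every small~$\tau$, there is~$\ell\ge1$ with~$\lambda=\ell(\ell+1)\tau\le\Lambda$ such that the nonzero numbers among
\[
 c_j(\theta)\,e^{2\mi\theta_j/\tau}e^{\mi\lambda/\theta_j},\qquad|j|\le J,
\]
have their arguments in~$[-\eps,\eps]$. For this~$\ell$, we have~$e^{4\sigma_0}|A|\le|B_{\ell,\tau}|\le\sum_j|c_j(\theta)|$. It follows that
\[
 A-e^{-2s}B_{\ell,\tau}=A\bigl(1-e^{-2(s-s_\tau)}\bigr),
\]
where~$\Re s_\tau\ge2\sigma_0$ and~$s_\tau$ stays in a bounded set. By Rouch\'e's theorem on the circle~$|s-s_\tau|=\sigma_0$, for small~$\tau$ the polynomial~$z_\ell$ has a zero~$\zeta_0=e^{\mi\theta-s\tau}$ with~$\Re s>\sigma_0$. This proves~\emph{i)}. Since~$\zeta_0\to e^{\mi\theta}$, we also have~$K(\zeta_0,0^+)\ne0$ for small~$\tau$.

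\textbf{Step 4:} We fix~$\tau$ and prove~\emph{ii)}. The function~$(K(\zeta,R/\tau)-K(\zeta,0^+))/R$ has bounded variation on~$(0,2)$. Moreover,~$\int_{-1}^tL_\ell=(L_{\ell+1}(t)-L_{\ell-1}(t))/(2\ell+1)=O(\ell^{-3/2})$ uniformly on~$[-1,1]$, by Stieltjes' inequality~\cite[Section 7.33]{Szego}. Substituting~$t=1-R^2/2$ in~\eqref{eq:9} and integrating by parts, we get
\[
 (2\ell+1)z_\ell(\zeta)=K(\zeta,0^+)+O(\ell^{-1/2}),
\]
locally uniformly in~$\zeta$. We equip~$H^{-1/2}(\mathbb S^2)$ with the inner product defined by the kernel~$1/(4\pi R)$, whose eigenvalues are~$1/(2\ell+1)$. The form of~$\mathcal Z(\zeta)$ is then represented by~$\mathcal F(\zeta)=K(\zeta,0^+)I+\mathcal C(\zeta)$, where~$\mathcal C$ is a polynomial with compact coefficients.

No~$z_\ell$ vanishes identically, by Lemma~\ref{lem:symbol}, and only finitely many of them have zeros near~$\zeta_0$. So there is a closed disc~$\mathcal B\subset\{|\zeta|<e^{-\sigma_0\tau}\}$ centred at~$\zeta_0$ such that~$K(\cdot,0^+)\ne0$ on~$\mathcal B$ and~$\mathcal F$ is invertible on~$\partial\mathcal B$. Let~$\Pi_k$ be the orthogonal projection onto~$X_k$. By compactness, the operators
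\[
 \mathcal F_k(\zeta):=K(\zeta,0^+)I+\Pi_k\mathcal C(\zeta)\Pi_k
\]
converge to~$\mathcal F(\zeta)$ in norm, uniformly on~$\mathcal B$. For~$\zeta\in\mathcal B$, the operator~$\mathcal F_k(\zeta)$ is singular exactly when~$\zeta$ is a root for~$X_k$. If there were no root in~$\mathcal B$ for infinitely many~$k$, the maximum principle would bound~$\mathcal F_k(\zeta_0)^{-1}$ uniformly along this subsequence. Then~$\mathcal F(\zeta_0)$ would be invertible, which contradicts~$z_\ell(\zeta_0)=0$.
\end{proof}

\subsection{Conditioning on a spherical shell}
In part~\emph{ii)} of Proposition~\ref{prop:sphere}, the mesh is refined after the time step has been fixed. This leaves open the possibility of stability under a CFL condition. We exclude it with a scatterer on which the growing modes belong to every standard boundary element space.

\begin{proposition}\label{prop:shell}
Let~$\Gamma$ consist of two concentric spheres with radii~$r_1<r_2$, where~$r_1/r_2$ is irrational. If~$w$ is not a step weight, there exist~$\sigma_0>0$ and a sequence~$\tau_k\to0$ such that~$\sigma(\Gamma,X,\tau_k)\ge\sigma_0$ for all~$k$ and for every space~$X$ that contains the locally constant functions.
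\end{proposition}
\begin{proof}
Applied to the indicator function of the~$j$th sphere,~$\mathcal Z(\zeta)$ gives the constant value~$\tau r_jM_{ij}/(2r_i)$ on the~$i$th sphere, where
\[
 M_{ij}:=G\bigl(\zeta,|r_i-r_j|/\tau\bigr)-G\bigl(\zeta,(r_i+r_j)/\tau\bigr),\qquad i,j=1,2 .
\]
Thus every zero of~$\det M$ is a root, whatever~$X$ is. As~$\tau\to0$, we have~$\det M\to G(\zeta,0)^2$ locally uniformly in~$\D$. If~$G(\cdot,0)$ has a zero in~$\D$, we conclude by Hurwitz's theorem.

Otherwise, by Lemma~\ref{lem:rigid}, condition~\eqref{eq:8} fails for some~$\theta$ and~$\rho$. With~$a:=g(e^{\mi\theta},\rho)$ and~$b:=g(e^{\mi\theta},-\rho)$, this means that~$|b|>1$ or~$b\ne\bar a$. Put~$d_1:=r_2-r_1$ and~$d_2:=2r_1$, so that~$d_1/d_2$ is irrational. After a small perturbation of~$\theta$, we may assume that~$\theta/(2\pi)\notin\Q(d_1/d_2)$. Then~$2\pi d_1$,~$2\pi d_2$,~$\theta d_1$,~$\theta d_2$ are linearly independent over~$\Q$. We define
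\[
 D(v):=1+bv,\qquad N(v):=(a+v)^2-avD(v).
\]
The function~$|v|^{2d_1/d_2}|N(v)|-|D(v)|$ is negative at~$v=0$. It is nonnegative at some point of~$\D$: at~$v=-1/b$ if~$|b|>1$, and near a point of the unit circle if~$|b|\le1$, by Lemma~\ref{lem:A}. So it has a zero in~$\D\setminus\{0\}$. This gives~$s_0>0$ and~$u_0,v_0$ of modulus one such that the entire function
\[
 \Delta(s):=D(v)-u^2N(v),\qquad u:=u_0e^{-sd_1},\quad v:=v_0e^{-sd_2},
\]
vanishes at~$s_0$. It does not vanish identically, as~$\Delta(s)\to1$ for~$s\to+\infty$.

By Kronecker's theorem, there are a sequence~$\tau\to0$ and integers~$n_1,n_2$, depending on~$\tau$, with
\[
 d_1/\tau-n_1\to\rho,\qquad d_2/\tau-n_2\to-\rho,\qquad e^{\mi\theta n_1}\to u_0,\qquad e^{\mi\theta n_2}\to-v_0 .
\]
Let~$\zeta=e^{\mi\theta-s\tau}$, so that~$\zeta^{n_1}\to u$ and~$\zeta^{n_2}\to-v$. Since~$r_1+r_2=d_1+d_2$ and~$2r_2=2d_1+d_2$, we obtain, locally uniformly in~$s$,
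\[
 \frac{\det M}{G(\zeta,0)^2}\longrightarrow\det\begin{pmatrix}1+bv&u(a+v)\\u(a+v)&1+au^2v\end{pmatrix}=\Delta(s).
\]
Hurwitz's theorem gives the statement with~$\sigma_0=s_0/2$.
\end{proof}

Propositions~\ref{prop:step}, \ref{prop:sphere} and~\ref{prop:shell} together yield the barrier.

\begin{theorem}\label{thm:main}
Let~$w$ be an admissible weight. The family~$\{\mathbf A_N\}_N$ is weakly well-conditioned for all~$\Gamma$,~$X$ and~$\tau$ if and only if~$w$ is a step weight and~$q^w$ has no zeros in~$\D$. If~$w$ is not a step weight, the growth rate is bounded below by a positive constant, independent of~$X$ and~$\tau$, in each of the following situations:
\begin{itemize}
\item[i)] on the unit sphere, for all small~$\tau$, if~$X$ contains the spherical harmonics of degree at most~$\sqrt{\Lambda/\tau}$, or is a sufficiently fine space in the sense of Proposition~\ref{prop:sphere};
\item[ii)] on a spherical shell with irrational ratio of radii, along a sequence~$\tau_k\to0$, if~$X$ contains the locally constant functions.
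\end{itemize}
\end{theorem}

\begin{remark}
For a step weight, the left-hand side of~\eqref{eq:3} is piecewise constant. So a scheme that satisfies~\eqref{eq:3} also in degree~$m+1$ is never stable on all scatterers. Moreover, if~$T\in W^{m,\infty}(\R)$ and~$T^{(m)}$ is a step weight, then~$T$ is a finite combination of translates of the B-spline of degree~$m$. For~$m=2$, the choice recommended in~\cite{Wout16} is therefore the only possible one.
\end{remark}

\section{Why interpolation in time fails on polyhedra}\label{sec:4}
A growth rate of order one is still compatible with convergence on a bounded time interval. We now show that, at an edge, the rate can be of order~$1/\tau$. By Remark~\ref{rem:growth}, this rules out every stability estimate in~$L^2(\Gamma)$ with a constant that is polynomial in~$1/\tau$, on any fixed time interval.

Let~$W_\alpha$ be the union of two closed half-planes that meet at the angle~$\alpha\in(0,\pi)$ along a line~$E$. We say that~$\Gamma$ has an \emph{edge of angle}~$\alpha$ if it coincides with a copy of~$W_\alpha$ near a point of~$E$. Every polyhedron has such an edge. We consider uniformly shape-regular triangulations of a polyhedral surface, with maximal element diameter~$h$. Constants may depend on the shape regularity.

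\begin{lemma}\label{lem:sign}
Let~$w$ be positive and nondecreasing on~$(-1,0)$. If~$(\mathcal Z(\zeta_0)\varphi,\varphi)<0$ for some~$\zeta_0\in(-1,0)$ and~$\varphi\in X$, then there is a root in~$(\zeta_0,0)$.
\end{lemma}
\begin{proof}
The function~$K(0,R)=w(-R)$,~$R>0$, is a positive superposition of indicator functions of intervals~$(0,b)$. Each of these contributes~$(1-\cos b\omega)/\omega^2$ to~$r(0,\omega)$, so~$\bZ(0)$ is positive definite by~\eqref{eq:7}. For real~$\zeta$, the matrix~$\bZ(\zeta)$ is real and symmetric, and its smallest eigenvalue changes sign between~$\zeta_0$ and~$0$.
\end{proof}

We begin with linear interpolation of the retarded values, combined with backward differences for the time derivatives. Equivalently,~$T$ is the B-spline of degree~$m+1$, and
\begin{equation}\label{eq:13}
 K(\zeta,\rho)=(1-\zeta)^m(1-\rho+\zeta\rho),\qquad0<\rho<1 .
\end{equation}
At~$\zeta=-1$, a flat face contributes nothing to the quadratic form at leading order, so the sign is decided by the edge. A similar effect produces bound states on bent wires~\cite{EI}.

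\begin{lemma}\label{lem:edge}
Let~$K$ be given by~\eqref{eq:13} with~$m=0$, and fix~$s>0$. Let~$\mathcal Z_\eps$ be the operator~$\mathcal Z(-e^{-s\eps})$ on~$W_\alpha$ with time step~$\eps$. Let~$\varphi$ be real, continuous, compactly supported, and smooth on each closed half-plane. Then, as~$\eps\to0$,
\begin{equation}\label{eq:14}
 (\mathcal Z_\eps\varphi,\varphi)=\eps^2\left[\frac s8\,\|\varphi\|_{L^2(W_\alpha)}^2-\frac1{12\pi}\Bigl(\frac{\pi-\alpha}{\sin\alpha}-1\Bigr)\|\varphi\|^2_{L^2(E)}\right]+O(\eps^3).
\end{equation}
Moreover,~$\|\mathcal Z_\eps\|_{L^2\to L^2}=O(\eps^{1/2})$ and~$\|\mathcal Z_\eps\varphi\|_{L^\infty}=O(\eps)$. If~$\alpha>\pi/2$, then~$\eps^{-1}\mathcal Z_\eps\varphi\to0$ pointwise on~$W_\alpha\setminus E$.
\end{lemma}
\begin{proof}
\textbf{Step 1:} We write~$(\mathcal Z_\eps\varphi,\varphi)=\int_0^\infty K(\zeta,R/\eps)S(R)\dd R$, with~$\zeta=-e^{-s\eps}$, and determine~$S$. Let~$F_1,F_2$ be the half-planes, let~$\be$ be a unit vector along~$E$, and let~$\bnu_i\perp\be$ be the unit vector pointing into~$F_i$. In polar coordinates for~$\by-\bx$, and by symmetry in~$\bx$ and~$\by$, the pairs in~$F_i\times F_i$ contribute
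\[
 S_i(R)=\frac1{2\pi}\int_{\bom\cdot\bnu_i>0}\int_{F_i}\varphi(\bx)\varphi(\bx+R\bom)\dd\bx\dd\bom,
\]
where~$\bom$ runs over a half-circle. This function is smooth on~$[0,\infty)$. We have~$S_i(0)=\frac12\|\varphi\|^2_{L^2(F_i)}$ and, by the divergence theorem,~$S_i'(0)=-\frac1{2\pi}\|\varphi\|^2_{L^2(E)}$.

For~$\bx=a\bnu_1+z\be$ and~$\by=b\bnu_2+(z+c)\be$, the linear map~$(a,b,c)\mapsto\by-\bx$ has Jacobian~$\sin\alpha$. It sends~$\{a,b>0\}$ onto a cone whose trace~$\Omega$ on~$\mathbb S^2$ has area~$2(\pi-\alpha)$. With~$\by-\bx=R\bom$, the pairs on different half-planes contribute
\[
 S_{12}(R)=\frac{R}{2\pi\sin\alpha}\int_\Omega\int_\R\varphi(\bx)\varphi(\by)\dd z\dd\bom,
\]
which is also smooth. Hence~$S=S_1+S_2+S_{12}$ is smooth on~$[0,\infty)$, has compact support, and satisfies
\[
 S(0)=\frac12\|\varphi\|^2_{L^2(W_\alpha)},\qquad S'(0)=\frac1\pi\Bigl(\frac{\pi-\alpha}{\sin\alpha}-1\Bigr)\|\varphi\|^2_{L^2(E)} .
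\]

\textbf{Step 2:} Let~$G_2(R):=\int_R^\infty G(\zeta,\cdot)$ and~$G_3(R):=\int_R^\infty G_2$. Written as in~\eqref{eq:5}, the functions~$G$,~$G_2$,~$G_3$ are seen to be bounded on~$[0,\infty)$, uniformly in~$\eps$. Three integrations by parts give
\[
 (\mathcal Z_\eps\varphi,\varphi)=\eps\,G(\zeta,0)S(0)+\eps^2G_2(0)S'(0)+O(\eps^3).
\]
Here~$G(\zeta,0)=\frac{1+\zeta}{2(1-\zeta)}=\frac{s\eps}4+O(\eps^3)$. Since~$G(-1,\rho)=\rho^2-\rho$ on~$[0,1]$, we also have~$G_2(0)=-\frac1{12}+O(\eps)$. This proves~\eqref{eq:14}.

\textbf{Step 3:} By Lemma~\ref{lem:symbol} applied to the hat function, the kernel of~$\mathcal Z_\eps$ is a combination, with coefficients~$O((1+|j|)^{-2})$, of the kernels~$e^{-\mu_jR}/(4\pi R)$, where~$\mu_j:=s-\mi(2j+1)\pi/\eps$. Their Fourier transforms are~$(\mu_j^2+|\xi|^2)^{-1}$. If~$\psi$ is supported on a plane,~$\widehat{\psi\dd S}$ does not depend on the normal frequency~$\eta$. Therefore,
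\[
 \int_{\R^3}\frac{|\widehat{\psi\dd S}|^2}{|\mu_j^2+|\xi|^2|}\dd\xi
 \le C\|\psi\|_{L^2}^2\sup_{a\in\R}\int_\R\frac{\dd\eta}{|\eta^2+a+\mi\Im\mu_j^2|}\le\frac{C\|\psi\|^2_{L^2}}{|\Im\mu_j^2|^{1/2}},
\]
because the set~$\{\eta:|\eta^2+a|\le t\}$ has length at most~$2\sqrt{2t}$. As~$|\Im\mu_j^2|\ge2\pi s/\eps$, the Cauchy--Schwarz inequality gives the bound on~$\|\mathcal Z_\eps\|$.

\textbf{Step 4:} To evaluate~$\mathcal Z_\eps\varphi(\bx)$, we use on each~$F_i$ polar coordinates, with angle~$\gamma$, centred at the projection of~$\bx$ onto the plane of~$F_i$. Then~$\dd S_{\by}/R=\dd R\dd\gamma$. Each ray meets~$F_i$ in an interval, on which
\[
 \int K(\zeta,R/\eps)\,\varphi\dd R=-\eps\bigl[G(\zeta,R/\eps)\,\varphi\bigr]+\eps\int G(\zeta,R/\eps)\dd\varphi .
\]
The variation of~$\varphi$ along the rays is uniformly bounded, so~$\mathcal Z_\eps\varphi(\bx)=O(\eps)$.

Finally, let~$\alpha>\pi/2$ and~$\bx\in F_1\setminus E$. The projection of~$\bx$ onto the plane of~$F_2$ lies outside~$F_2$. Thus each finite endpoint is either~$\bx$, where~$G(\zeta,0)\to0$, or a point of~$E$, at a distance~$R(\gamma)$ with~$R'(\gamma)\ne0$ a.e. The contributions of the latter endpoints and of the last integral are integrals of~$G(\zeta,R/\eps)$ against fixed functions in~$L^1(0,\infty)$. They tend to zero, since~$G(\zeta,R/\eps)$ is bounded and has a primitive of size~$O(\eps)$.
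\end{proof}

\begin{theorem}\label{thm:linear}
Let~$K$ be given by~\eqref{eq:13}, and let~$\Gamma$ have an edge of angle~$\alpha$. There exists~$\kappa_\alpha\in(0,\infty]$, with~$\kappa_\alpha=\infty$ if~$\alpha>\pi/2$, such that the following holds. Suppose that
\begin{itemize}
\item either~$X$ contains the continuous piecewise linear functions and~$\kappa>0$ is arbitrary,
\item or~$X$ contains the piecewise constant functions and~$0<\kappa<\kappa_\alpha$.
\end{itemize}
Then there are~$\delta,\tau_0>0$ such that, whenever~$\tau\le\tau_0$ and~$h\le\kappa\tau$, there is a root in~$(-e^{-\delta},0)$. In particular,~$\sigma(\Gamma,X,\tau)\ge\delta/\tau$.
\end{theorem}
\begin{proof}
The roots in~$\D$ do not depend on~$m$, so let~$m=0$. We fix~$\varphi$ as in Lemma~\ref{lem:edge}, not identically zero on~$E$. Since~$\pi-\alpha>\sin\alpha$, we can fix~$s>0$ so small that the bracket in~\eqref{eq:14} is negative.

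Consider a triangulation of mesh size at most~$\kappa\eps$ of a neighbourhood in~$W_\alpha$ of the support of~$\varphi$. Let~$\varphi_h$ be the nodal interpolant or the piecewise constant projection of~$\varphi$. The difference~$e:=\varphi_h-\varphi$ is supported in a fixed bounded set~$W'$, and
\begin{equation}\label{eq:15}
 \bigl|(\mathcal Z_\eps\varphi_h,\varphi_h)-(\mathcal Z_\eps\varphi,\varphi)\bigr|\le2\|\mathcal Z_\eps\varphi\|_{L^2(W')}\|e\|_{L^2}+\|\mathcal Z_\eps\|\,\|e\|_{L^2}^2 .
\end{equation}
For piecewise linear functions,~$\|e\|_{L^2}\le C\kappa^2\eps^2$, and the right-hand side is~$o(\eps^2)$. For piecewise constants,~$\|e\|_{L^2}\le C\kappa\eps$, and it is at most~$C\kappa\eps^2+o(\eps^2)$, which determines~$\kappa_\alpha$. If~$\alpha>\pi/2$, it is~$o(\eps^2)$ for every~$\kappa$, by dominated convergence. In all cases, we can fix~$\eps$ such that~$(\mathcal Z_\eps\varphi_h,\varphi_h)<0$ for all these triangulations.

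Now we dilate~$\Gamma$ and its mesh by the factor~$\eps/\tau$ about a point of the edge. The time step becomes~$\eps$, and the mesh size becomes at most~$\kappa\eps$. For small~$\tau$, the dilated surface coincides with~$W_\alpha$ near~$W'$. Lemma~\ref{lem:sign} gives the statement with~$\delta=s\eps$.
\end{proof}

Lagrange interpolation of higher degree fails at sharp edges, such as those of a flat tetrahedron.

\begin{theorem}\label{thm:lagrange}
Consider Lagrange interpolation of degree~$p\ge3$ with~$m=1$. There exists~$\delta>0$ such that, for every~$\kappa>0$, there is~$\alpha_0>0$ with the following property. If~$\Gamma$ has an edge of angle~$\alpha<\alpha_0$, and~$X$ contains the piecewise constant or the continuous piecewise linear functions, then~$\sigma(\Gamma,X,\tau)\ge\delta/\tau$ for all small~$\tau$ and all~$h\le\kappa\tau$.
\end{theorem}
\begin{proof}
On~$(-1,0)$ we have~$T(t)=\prod_{k=1}^p(1+t/k)$, so Lemma~\ref{lem:sign} applies to~$w=T'$. Since~$T$ is continuous,~$G(\zeta,R)=\sum_n\zeta^nT(n-R)$, and Newton's interpolation formula gives
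\[
 G(\zeta,\rho)=\sum_{k=0}^p\binom\rho k(\zeta-1)^k,\qquad0\le\rho\le1 .
\]
For~$\zeta=-1$ and~$\rho=3/4$, all terms with~$k\ge1$ are negative. Hence~$G(-1,\frac34)\le1-\frac32-\frac38-\frac5{16}=-\frac{19}{16}$, whereas~$G(\zeta,0)=1$. We fix~$\zeta_0=-e^{-\delta}$ with~$G(\zeta_0,0)+G(\zeta_0,\frac34)<0$, and we scale to~$\tau=1$.

The integral of the kernel~\eqref{eq:4} over a plane at distance~$d$ from~$\bx$ converges absolutely and equals~$\frac12G(\zeta_0,d)$. By Schur's test,~$\mathcal Z(\zeta_0)$ has norm at most~$\int_0^\infty|K(\zeta_0,R)|\dd R$ on the union of any two planes. We place the density~$\phi(\cdot/M)$, with a real nonzero~$\phi\in C_c^\infty(\R^2)$, on each of two parallel planes at distance~$3/4$, and call the result~$\varphi$. By dominated convergence,
\[
 \lim_{M\to\infty}\frac{(\mathcal Z(\zeta_0)\varphi,\varphi)}{\|\varphi\|_{L^2}^2}=\frac12\Bigl(G(\zeta_0,0)+G\bigl(\zeta_0,\tfrac34\bigr)\Bigr)<0 .
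\]
On a mesh of size at most~$\kappa$, the function~$\varphi$ is approximated with relative~$L^2$ error~$O(\kappa/M)$. We fix~$M$ so large that the form remains negative, with a margin, after such a perturbation.

We then tilt one plane by the angle~$\alpha$ about a line through its origin. The form depends continuously on~$\alpha$, again by dominated convergence. For small~$\alpha$, it is still negative with a margin, and both supports lie in a copy of~$W_\alpha$, away from its edge. For small~$\tau$, the scaled surface contains this configuration, and Lemma~\ref{lem:sign} applies.
\end{proof}

\section{The electric field integral equation}\label{sec:5}
For a tangential current~$\bj$ and a test field~$\boldsymbol\psi$, the left-hand side of the EFIE is
\begin{equation}\label{eq:16}
 (\partial_t^mV\bj,\boldsymbol\psi)_{L^2(\Gamma)}+(\partial_t^{m-2}V\sdiv\bj,\sdiv\boldsymbol\psi)_{L^2(\Gamma)},
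\end{equation}
with~$m=1$ for the standard form and~$m=2$ for the differentiated form. We discretize as in Section~\ref{sec:2}, with a divergence-conforming space~$X$. The symbol is holomorphic in~$\D$. Its first part is~$\mathcal Z(\zeta)$ acting on Cartesian components, and its second part annihilates solenoidal fields.

\begin{corollary}
For the MOT discretization of~\eqref{eq:16}, the following statements hold.
\begin{itemize}
\item[i)] If~$w$ is not a step weight, then~$\sigma(\mathbb S^2,X,\tau)\ge\sigma_0$ for all~$\tau\le\tau_0$, provided that~$X$ contains the tangential vector spherical harmonics of degree at most~$\sqrt{\Lambda/\tau}$.
\item[ii)] Theorems~\ref{thm:linear} and~\ref{thm:lagrange} remain valid with the piecewise constants replaced by the Rao--Wilton--Glisson (lowest-order Raviart--Thomas) space.
\end{itemize}
\end{corollary}
\begin{proof}
For a spherical harmonic~$Y$ of degree~$\ell\ge1$, the field~$\bx\times\nabla_\Gamma Y$ is nonzero, tangential and solenoidal, and its components are spherical harmonics of degree~$\ell$. So every zero of~$z_\ell$ in~$\D$ is a root, and~\emph{i)} follows from Proposition~\ref{prop:sphere}.

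For~\emph{ii)}, the weight~$T^{(m-2)}$ of the second term is also positive and nondecreasing on~$(-1,0)$. The full symbol is therefore positive definite at~$\zeta=0$, and Lemma~\ref{lem:sign} remains true. We use test fields~$\bj=\mathbf{curl}_\Gamma\chi$. The surface curl of the nodal interpolant of~$\chi$ is a solenoidal element of~$X$, and it approximates~$\bj$ to first order in~$L^2$.

In Theorem~\ref{thm:lagrange}, we take the fields~$M\,\mathbf{curl}_\Gamma(\phi(\cdot/M))$, with the same orientation on both planes. In Theorem~\ref{thm:linear}, we take~$\chi$ smooth and compactly supported on the unfolded wedge, vanishing on~$E$, and with a transversal derivative that does not vanish identically there. On~$E$, the two traces of~$\bj$ are then equal and parallel to~$E$. Hence Lemma~\ref{lem:edge} applies to each Cartesian component. After summing over the components, both proofs are unchanged.
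\end{proof}

\section{Conclusion}
We have characterized the consistent MOT schemes for the retarded single layer equation that are stable on every scatterer. The sphere alone excludes all of them except the lowest-order spline scheme, and on a spherical shell the instability is present for every mesh. Late-time instability is thus a property of the temporal discretization itself, which exact integration does not remove. For the standard interpolation schemes, we have also found modes of alternating sign whose growth rate is proportional to~$1/\tau$ and which are caused by edges.

The results concern first-kind equations, Galerkin testing in space, and the translates of a single function in time. They do not apply to combined field formulations, convolution quadrature~\cite{Lubich}, convolution splines modified near the origin~\cite{DD13}, or Galerkin methods with several temporal unknowns per step. We do not know whether every weight other than a step weight has a growth rate of order~$1/\tau$ on some polyhedron.

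\appendix
\section{An auxiliary inequality}\label{app:A}
The following lemma was used in the proof of Proposition~\ref{prop:shell}.

\begin{lemma}\label{lem:A}
Let~$a,b\in\C$ with~$|b|\le1$ and~$b\ne\bar a$. Put~$D(v):=1+bv$ and~$N(v):=(a+v)^2-avD(v)$. Then~$|N(v)|>|D(v)|$ for some~$v$ with~$|v|=1$.
\end{lemma}
\begin{proof}
We assume that~$|N|\le|D|$ on the unit circle, and show that~$b=\bar a$. The quotient~$N/D$ then has no poles in~$\overline\D$, so~$|a|^2=|N(0)/D(0)|\le1$. Replacing~$(a,b,v)$ by~$(e^{\mi\gamma}a,e^{-\mi\gamma}b,e^{\mi\gamma}v)$, we may assume that~$a\in[0,1]$.

If~$a=1$, then~$N=v(|1+v|^2-D)$ on the circle. The assumption becomes~$\Re((b-1)v)\ge0$ for all~$|v|=1$, and so~$b=1$.

Let~$a<1$ and~$k:=1-a^2$. We introduce
\[
 x:=\frac1v,\qquad\Phi(x):=\frac{vD(v)}{(a+v)^2}=\frac{x+b}{(1+ax)^2},\qquad\eta:=\frac{x+a}{1+ax}.
\]
The assumption reads~$|1-a\Phi|\le|\Phi|$ for~$|x|=1$, which is equivalent to~$|k\Phi+a|\ge1$. In particular,~$\Phi$ has no zero on the circle, so~$|b|<1$. By Rouch\'e's theorem,~$k\Phi+a$ has exactly one zero in~$\D$, as~$\Phi$ does. Using~$1+ax=k/(1-a\eta)$, we compute, for~$|\eta|=1$,
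\[
 \frac{k\Phi+a}\eta=F(\eta):=1+a(\bar\eta-\eta)+\frac{b-a}k\,(\bar\eta-2a+a^2\eta).
\]
Since~$x\mapsto\eta$ is an automorphism of~$\D$, the curve~$F(\partial\D)$ has winding number zero about the origin. It also avoids~$\D$. The map~$F$ is real affine, so~$F(\overline\D)$ is either the segment~$F(\partial\D)$ or the filled ellipse bounded by this curve. In both cases,~$|F|\ge1$ on~$\overline\D$.

At the interior point~$\eta=2a/(1+a^2)$, we have~$F=1$. This is a minimum of~$|F|$, so the gradient of~$\Re F$ vanishes. In other words,
\[
 \Re\bigl((b-a)(\bar\eta+a^2\eta)\bigr)=0\qquad\text{for all }\eta\in\C .
\]
The map~$\eta\mapsto\bar\eta+a^2\eta$ is onto, and we conclude that~$b=a$.
\end{proof}

\end{document}
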